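\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Two-ended elliptic special Weingarten surfaces of minimal type in $\R^3$: a short proof of rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Espinar and Mesa proved that a complete connected embedded surface in $\R^3$ with finite total curvature and two ends is a special catenoid, provided that it satisfies $H=f(H^2-K)$ with $f$ non-negative, uniformly elliptic and $f(0)=0$. We give a short proof of this theorem. The reflection argument uses only that the ends are graphs whose gradient tends to zero, a fact that we also prove. It needs no asymptotic expansion, no half-space theorem and no sign condition on $f$. The classification of the surfaces with absolute total curvature below $8\pi$ follows as well.
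\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} elliptic Weingarten surface, special catenoid, finite total curvature, Alexandrov reflection.}

\section{Introduction}

The work of Huber \cite{Huber}, Osserman \cite{Osserman} and Jorge and Meeks \cite{JM} shows that a complete minimal surface of finite total curvature in $\R^3$ has finitely many ends, each with a limit normal. Schoen \cite{Schoen} proved that such a surface is a catenoid if it is connected and has exactly two ends, both embedded. His proof uses the reflection method of Alexandrov \cite{Alexandrov} and controls the reflections at infinity through an expansion of the ends. An expansion plays the same part in the varifold version of Haslhofer, Hershkovits and White \cite{HHW}.

We are concerned with surfaces whose mean and Gaussian curvatures satisfy an elliptic relation
\[
H=f(H^2-K),\qquad f(0)=0.
\]
These are the elliptic special Weingarten surfaces of minimal type, in the terminology that goes back to Rosenberg and Sa Earp \cite{RS}. Sa Earp and Toubiana \cite{ST} constructed the rotational examples, called special catenoids, and proved a half-space theorem; see also Fern\'andez and Mira \cite{FM}. Expansions of the ends are much harder to obtain than in the minimal case. They were established recently by Barbieri, G\'alvez, Lian and Zhang \cite{BGLZ}, and extended by Benedetti \cite{Benedetti}.

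Espinar and Mesa \cite{EM} answered a question of Sa Earp by extending Schoen's theorem to embedded surfaces of this class, for $f$ non-negative and uniformly elliptic. To our knowledge theirs is the only earlier proof. It first combines \cite{BGLZ} with the half-space theorem to show that the ends rise and fall logarithmically, so that the horizontal sections are compact. It then proves that an Alexandrov function is monotone along each end, adapting the tilted planes of Korevaar, Kusner and Solomon \cite{KKS}.

The purpose of this paper is to prove the theorem of Espinar and Mesa (Theorem \ref{main}) without these two steps. We keep two ideas of \cite{KKS,EM}: maximizing the position of the midpoint of a chord, and tilting the chords to gain compactness. We apply them differently in two respects.

First, we maximize over \emph{all} pairs of points that lie on opposite sides of the surface and differ by a positive multiple of a given vector. This is an open condition, so no analysis of first and second contact points, or of their semicontinuity, is required. Second, we cut space along an auxiliary graph that runs between the two ends, instead of along a horizontal plane. This graph meets the surface in a compact set, however the heights of the ends behave. The tilted maxima are forced onto the graph, and they converge to a maximum for a vertical plane, which is then a plane of symmetry.

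\subsection*{Organization of the paper}

Section \ref{SectPre} recalls the maximum principle and the rotational examples, and shows that the ends are parallel graphs. Section \ref{SectRefl} contains the reflection argument and the main theorem. Section \ref{SectSmall}, on which the main theorem does not depend, recovers the classification for small total curvature.

\section{Preliminaries}\label{SectPre}

Surfaces are of class $C^3$ and oriented by a unit normal $N$. Points of $\R^3$ are written $(x,z)\in\R^2\times\R$, and $e_3$ is the upward unit vector.

\subsection{Elliptic special Weingarten surfaces of minimal type}

Throughout the paper we assume that, for some constant $c\in(0,1)$,
\begin{equation}\label{ell}
f\in C^1([0,+\infty)),\qquad f(0)=0,\qquad 4tf'(t)^2\le c\quad\text{for all }t\geq 0 .
\end{equation}
These are the hypotheses of \cite{EM} without the condition $f\ge0$. An \emph{$f$-surface} is a surface on which $H=f(H^2-K)$. An isometry of $\R^3$ maps it to an $f$-surface, the normal being carried along. Reversing $N$ replaces $f$ by $-f$, which also satisfies \eqref{ell}. In terms of the principal curvatures, $4(H^2-K)=(k_1-k_2)^2$, and so
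\begin{equation}\label{deriv}
\frac{\partial}{\partial k_i}\big(H-f(H^2-K)\big)=\frac12\big(1\pm(k_1-k_2)f'(H^2-K)\big)>0 .
\end{equation}

\begin{theorem}[Geometric maximum principle, cf.\ \cite{BS,RS}]\label{MP}
Let $\Sigma_1,\Sigma_2$ be connected properly embedded $f$-surfaces with the same unit normal at a common point $p$. Write them near $p$ as graphs of $v_1,v_2$ over their tangent plane. If $v_1\ge v_2$ on a half-disk centered at $p$, then $\Sigma_1=\Sigma_2$.
\end{theorem}

We recall why this holds. By \eqref{deriv}, $w=v_1-v_2$ solves a linear elliptic equation $a^{ij}w_{ij}+b^iw_i=0$ with continuous coefficients. Since $w$ and $Dw$ vanish at $p$, the strong maximum principle and Hopf's boundary lemma \cite[Section 3.2]{GT} give $w=0$ on the half-disk. In two variables, a solution on a connected domain that vanishes on a non-empty open subset vanishes identically \cite{BN}. Hence the set of points near which the two oriented surfaces agree is non-empty, open and closed in each of them.

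\subsection{Rotationally symmetric examples}

Integrating \eqref{ell} gives
\begin{equation}\label{growth}
|f(t)|\le\sqrt{ct}.
\end{equation}
In particular $\sqrt t-f(t)\to+\infty$, and the existence theorem of Sa Earp and Toubiana takes the following form.

\begin{theorem}[\cite{ST}]\label{rot}
For each $\tau>0$ there is a complete rotational $f$-surface $M_\tau(f)$, oriented by the normal pointing away from the axis, whose profile is the graph $r=r(z)$ of an even convex function with minimum $\tau$.
\end{theorem}

\begin{remark}\label{orientation}
The surface called $M_\tau$ in \cite{EM} is $M_\tau(f)$, since rotational surfaces are given the exterior normal there. The surface $M_\tau(-f)$ with the interior normal is also an $f$-surface. We do not prescribe the orientation, and we call both \emph{special catenoids}.
\end{remark}

\subsection{Finite total curvature}

\begin{definition}
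A connected properly embedded surface $\Sigma$ has \emph{$k$ horizontal ends} if, for some $R$, the set $\Sigma\cap\{|x|\le R\}$ is compact and $\Sigma\cap\{|x|>R\}$ consists of $k$ disjoint graphs over $\{|x|>R\}$, of functions whose gradients tend to zero at infinity.
\end{definition}

After increasing $R$, we always extend these functions to $C^1$ functions on $\R^2$. The next lemma is classical in substance; see \cite{Osserman,JM,White} and \cite[Lemma 2.1]{BGLZ}. We include a proof.

\begin{lemma}\label{ends}
Let $\Sigma$ be a complete connected embedded $f$-surface with $\int_\Sigma|K|\,dA<\infty$. Then $K\le0$, and after a rotation $\Sigma$ is properly embedded with $k$ horizontal ends, for some $k\ge1$.
\end{lemma}

\begin{proof}
By \eqref{growth}, $H^2\le c(H^2-K)$. Therefore $K\le0$, so $\Sigma$ is not compact, and
\[
k_1^2+k_2^2\le 2\,\frac{1+c}{1-c}\,|K| .
\]
Thus $N$ is quasiregular, for a suitable orientation of the sphere. By Huber's theorem \cite{Huber}, $\Sigma$ is conformally a compact surface with finitely many punctures. Near a puncture, Sto\"ilow factorization \cite[Section 5.5]{AIM} gives $N=h\circ\varphi$, where $\varphi$ is a quasiconformal homeomorphism of the disk fixing $0$ and $h$ is meromorphic on the punctured disk. Since $\int|K|\,dA<\infty$, almost every value is taken only finitely often. By Picard's theorem $0$ is not an essential singularity of $h$. So $N$ has a limit at each end.

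Fix an end and rotate so that this limit is vertical. Represent the end by an annulus $E$ with compact boundary on which $|\langle N,e_3\rangle|\ge1/2$. The projection $\pi(x,z)=x$ induces on $E$ a flat metric comparable to the original one, hence complete. A shortest path for this metric from $p\in E$ to $\partial E$ projects to a straight segment. Consequently
\[
|\pi(p)|\ge \operatorname{dist}(p,\partial E)-R,\qquad R:=\max_{\partial E}|\pi| .
\]
So $\pi|_E$ is proper, and it is a finite covering over $\{|x|>R\}$. As $E$ is embedded, the sheets are ordered by height and are therefore disjoint graphs. As $E$ has one end, there is exactly one of them, say the graph of $u$. Since $N$ has a vertical limit, $Du\to0$ and $u(x)=o(|x|)$.

Thus each end is a proper graph of sublinear growth over its limit plane. Let $E'$ be a second end, disjoint from $E$. The function $z-u(x)$ has no zeros on $E'$ outside a compact set, so it has one sign near infinity in $E'$. If the limit plane of $E'$ contained a vector $w$ with $\langle w,e_3\rangle>0$, then $E'$ would contain points $\pm tw+o(t)$, $t\to+\infty$. At these points $z-u(x)=\pm t\langle w,e_3\rangle+o(t)$, a contradiction. Hence all the ends are horizontal.
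\end{proof}

\section{Alexandrov reflection method for horizontal ends}\label{SectRefl}

\subsection{Crossings and planes of symmetry}

Let $\Sigma$ be a connected properly embedded $f$-surface. Its complement has two components $W$ and $V$, each with boundary $\Sigma$. Replacing $(N,f)$ by $(-N,-f)$ if necessary, we assume that $N$ points into $W$.

\begin{definition}
A \emph{crossing} is a triple $(p,q,n)$, where $n$ is a unit vector and
\[
p\in W,\qquad q\in V,\qquad p-q=|p-q|\,n .
\]
Let $\C$ be the set of crossings and $\overline{\C}$ its closure in $\R^3\times\R^3\times\mathbb{S}^2$. The \emph{level} of $(p,q,n)\in\overline{\C}$ is
\begin{equation}\label{level}
\tfrac12\langle p+q,n\rangle=\langle p,n\rangle-\tfrac12|p-q| .
\end{equation}
\end{definition}

If the level is $t$, then $p$ and $q$ are mirror images in the plane $\{\langle\cdot,n\rangle=t\}$. The following lemma is Alexandrov's touching argument in this language.

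\begin{lemma}\label{reflect}
Let $(p,q,n)\in\overline{\C}$ have level $t$. Suppose that $p$ lies in an open set $U$ such that every crossing $(p',q',n)$ with $p'\in U$ has level at most $t$. Then $P=\{\langle\cdot,n\rangle=t\}$ is a plane of symmetry of $\Sigma$.
\end{lemma}

\begin{proof}
Denote reflection in $P$ by a star, and let $P^+=\{\langle\cdot,n\rangle>t\}$. The normal $N^*$ of $\Sigma^*$ points out of $V^*$. We have
\begin{equation}\label{disjoint}
W\cap V^*\cap U\cap P^+=\emptyset .
\end{equation}
Indeed, if $y$ belonged to this set, then $(y+sn,y^*,n)$ would be a crossing of level $t+s/2$ with $y+sn\in U$, for small $s>0$. Note also that $p=q^*\in\overline W\cap\overline{V^*}$. We claim that $p\in\Sigma\cap\Sigma^*$ and $N(p)=N^*(p)$.

Suppose that $p\ne q$. Then $p\in P^+$, so the open sets $W$ and $V^*$ are disjoint near $p$. Hence $p$ lies on the boundary of both. If $N(p)-N^*(p)$ were non-zero, it would point into both sets. The claim follows in this case.

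Suppose that $p=q$. Then $p\in\Sigma\cap P$. Take crossings $(p_j,q_j,n_j)\to(p,p,n)$. The signed distance to $\Sigma$ is negative at $q_j$ and positive at $p_j$, so the mean value theorem gives $\langle N(p),n\rangle\ge0$ in the limit. If this inequality were strict, we would have $p+sn\in W$ and $p-sn\in V$ for small $s>0$, contrary to \eqref{disjoint}. So $N(p)$ is parallel to $P$, and again $N^*(p)=N(p)$.

Now write $\Sigma$ and $\Sigma^*$ as graphs of $v$ and $v^*$ over $T_p\Sigma$, in the direction $N(p)$. Near $p$, the set $W$ lies above the first graph and $V^*$ lies below the second. By \eqref{disjoint}, $v\ge v^*$ on a disk centered at $p$ if $p\ne q$, and on the half-disk lying in $P^+$ if $p=q$. Theorem \ref{MP} gives $\Sigma=\Sigma^*$.
\end{proof}

\subsection{Tilted planes}

\begin{lemma}\label{tilt}
Suppose that $\Sigma$ has horizontal ends. Let $U\subset\R^3$ be open, and let $u\in C^1(\R^2)$ satisfy $Du\to0$ at infinity. Assume that, outside a compact subset of $\R^3$,
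\begin{equation}\label{sides}
W\cap U\subset\{z>u(x)\}\qquad\text{and}\qquad V\subset\{z<u(x)\}.
\end{equation}
Fix a unit vector $n$ with $-1<\langle n,e_3\rangle<0$. If there are crossings $(p,q,n)$ with $p\in U$, then the supremum of their levels is the level of some $(p_0,q_0,n)\in\overline{\C}$ with $p_0\in\overline W\cap\partial U$.
\end{lemma}

\begin{proof}
We first show that these crossings form a bounded set. Put $\psi(x,z)=z-u(x)$ and $\delta=-\langle n,e_3\rangle/2>0$. Choose a solid vertical cylinder $Z$ outside which \eqref{sides} holds and $\langle\nabla\psi,n\rangle\le-\delta$. By \eqref{sides} there is a constant $M$ such that $\psi(p)\ge-M$ and $\psi(q)\le M$ for all these crossings.

The segment from $q$ to $p$ meets $Z$, since otherwise $0<\psi(p)<\psi(q)<0$. As $n$ is not vertical, the part of the segment inside $Z$ has uniformly bounded length. As $\nabla\psi$ is bounded, there is a constant $M'$ with
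\[
-2M\le\psi(p)-\psi(q)\le M'-\delta|p-q| .
\]
So $|p-q|$ is bounded, and hence so are the horizontal coordinates of $p$ and $q$. The heights are bounded too, because $p$ is lower than $q$, while $\psi(p)\ge-M$ and $\psi(q)\le M$.

A maximizing sequence therefore subconverges to some $(p_0,q_0,n)\in\overline{\C}$ with $p_0\in\overline W\cap\overline U$. If $p_0\in U$, Lemma \ref{reflect} gives a plane of symmetry orthogonal to $n$. This is impossible: the normal lines of $\Sigma$ become vertical at infinity, and reflection in a plane that is neither vertical nor horizontal does not preserve vertical lines. Hence $p_0\in\partial U$.
\end{proof}

\subsection{A Schoen type theorem for $f$-surfaces}

\begin{proposition}\label{planes}
Let $\Sigma$ be a connected properly embedded $f$-surface with two horizontal ends. For every horizontal unit vector $e$, there is a plane of symmetry of $\Sigma$ orthogonal to $e$.
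\end{proposition}

\begin{proof}
Let the ends be the graphs of $u_-<u_+$ over $\{|x|>R\}$, and let $G$ be the graph over $\R^2$ of $m=(u_-+u_+)/2$. Choose $L$ so large that $B=\{|x|\le R,\ |z|\le L\}$ contains the parts of $\Sigma$ and of the graphs of $u_\pm$ lying over $\{|x|\le R\}$. Passing through $\Sigma$ changes sides, so we can name the sides in such a way that, outside $B$,
\[
V=\{u_-(x)<z<u_+(x)\},\qquad W=\{z>u_+(x)\}\cup\{z<u_-(x)\}.
\]
In particular $G\setminus B\subset V$, and so $\overline W\cap G\subset B$.

There is at least one crossing with direction $e$. Indeed, $W$ is connected, so it contains a curve $\gamma$ formed by the two rays $\{x=0,\ |z|\ge L+1\}$ and a compact arc joining them. For large $s$, the curve $\gamma-se$ misses $B$ and passes from below $G$ to above $G$. It therefore contains a point $q\in V$, and $(q+se,q,e)$ is a crossing.

Let $\lambda\in(-\infty,+\infty]$ be the supremum of the levels of the crossings $(p,q,e)$. A small vertical translation of such a crossing preserves its level and moves $p$ off $G$. So $\lambda$ is the supremum either over those with $p$ above $G$, or over those with $p$ below $G$. After reflecting $\Sigma$ in $\{z=0\}$ if necessary, we may assume the former. Set
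\[
U=\{z>m(x)\},\qquad n_\theta=\cos\theta\,e-\sin\theta\,e_3\qquad(0<\theta<\pi/2),
\]
and let $\lambda_\theta$ be the supremum of the levels of the crossings $(p,q,n_\theta)$ with $p\in U$. If $(p,q,e)$ is a crossing with $p\in U$, then $(p,\,p-|p-q|n_\theta,\,n_\theta)$ is a crossing for small $\theta$, because $V$ is open. Hence
\begin{equation}\label{liminf}
\liminf_{\theta\to0}\lambda_\theta\ge\lambda>-\infty .
\end{equation}

Lemma \ref{tilt} applies with $u=u_+$. For small $\theta$ it gives $(p_\theta,q_\theta,n_\theta)\in\overline{\C}$, of level $\lambda_\theta$, with $p_\theta\in\overline W\cap G\subset B$. By \eqref{level} and \eqref{liminf},
\[
|p_\theta-q_\theta|=2\big(\langle p_\theta,n_\theta\rangle-\lambda_\theta\big)
\]
stays bounded as $\theta\to0$. Along a subsequence, these triples converge to some $(p,q,e)\in\overline{\C}$, whose level is at least $\lambda$ by \eqref{liminf}. No crossing with direction $e$ has a greater level. Lemma \ref{reflect}, with $\R^3$ as the open set, gives the required plane.
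\end{proof}

\begin{theorem}[Espinar--Mesa \cite{EM}, for $f\geq0$]\label{main}
Let $f$ satisfy \eqref{ell}, and let $\Sigma\subset\R^3$ be a complete connected embedded $f$-surface with finite total curvature and two ends. Then $\Sigma$ is rotationally symmetric and is a special catenoid. More precisely, for some $\tau>0$ it is congruent to $M_\tau(f)$ if its normal is the exterior one, and to $M_\tau(-f)$ otherwise.
\end{theorem}

\begin{proof}
By Lemma \ref{ends} we may assume that $\Sigma$ has two horizontal ends. The set
\[
S=\{p\in\Sigma:|\langle N(p),e_3\rangle|\le1/2\}
\]
is compact. It is non-empty, because $\Sigma$ is connected and $N$, which points into the same side everywhere, tends to $e_3$ on one end and to $-e_3$ on the other. Reflection in a vertical plane of symmetry preserves $S$, so it fixes the center $o$ of the smallest closed ball containing $S$. By Proposition \ref{planes}, every vertical plane through $o$ is then a plane of symmetry. These reflections generate all rotations about the vertical line through $o$.

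It remains to identify $\Sigma$. Since it has two ends, its profile is a complete curve that misses the axis. The distance $r$ to the axis is proper on $\Sigma$, so it attains a minimum $\tau>0$. Parametrize the profile by arc length, with
\[
r'=\sin\alpha,\qquad z'=\cos\alpha,\qquad r(0)=\tau,\qquad \alpha(0)=0 .
\]
For the exterior normal, that is, the one pointing away from the axis along this parallel, the principal curvatures are $\alpha'$ and $-\cos\alpha/r$. With this normal $\Sigma$ is an $f$-surface or a $(-f)$-surface. By \eqref{deriv}, the relation determines $\alpha'$ as a $C^1$ function of $\cos\alpha/r$. The profile of $M_\tau(f)$, respectively $M_\tau(-f)$, solves the same initial value problem. The two profiles thus agree up to a vertical translation.
\end{proof}

\section{Classification for small total curvature}\label{SectSmall}

The other results of \cite{EM} can also be obtained without expansions. For the Jorge--Meeks formula we use the classical count of critical points of height functions.

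\begin{theorem}[cf.\ \cite{EM}]
Let $f$ satisfy \eqref{ell}, and let $\Sigma$ be a complete connected embedded $f$-surface of finite total curvature, with genus $g$ and $k$ ends. Then
\[
\int_\Sigma|K|\,dA=4\pi(g+k-1),
\]
and $\Sigma$ is a plane if $k=1$. Consequently, $\Sigma$ is a plane if $\int_\Sigma|K|\,dA<4\pi$, and it is a plane or a special catenoid if $\int_\Sigma|K|\,dA<8\pi$.
\end{theorem}

\begin{proof}
By Lemma \ref{ends} we may assume that the ends are horizontal. Let $a$ be a non-vertical unit vector such that $\pm a$ are regular values of $N$. Since $K\le 0$, the critical points of $\langle\cdot,a\rangle$ on $\Sigma$ are non-degenerate saddles. In the graph coordinates of an end, the gradient of this function tends to a non-zero constant, so it has index $2$ at the puncture. The Poincar\'e--Hopf theorem gives
\[
2-2g=2k-\#N^{-1}(a)-\#N^{-1}(-a).
\]
By Sard's theorem this holds for almost every $a$. Integrating over $\mathbb{S}^2$ yields the formula.

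Suppose that $k=1$, and let $W$ be the side above the end. Lemma \ref{tilt} applies with $U=\R^3$. Since $\partial U$ is empty, there is no crossing with $-1<\langle n,e_3\rangle<0$. As $W$ and $V$ are open, no point of $W$ is lower than a point of $V$. Hence $\Sigma=\overline W\cap\overline V$ is a horizontal plane.

Finally, total curvature below $4\pi$ forces $k=1$, and total curvature below $8\pi$ forces $k\le2$. The case $k=2$ is Theorem \ref{main}.
\end{proof}

\end{document}
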